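# From the heat equation to the Stokes system by continuity: maximal regularity under energy preserving boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bothe, Köhne and Prüss stated a maximal $L_p$-regularity theorem for the Stokes system under nine boundary conditions. We give one short proof for eight of them, with fully inhomogeneous data and for all their domains and exponents. We eliminate the pressure and deform the resulting system linearly into the heat equation. The a priori estimate along this path comes from one $2\times2$ determinant and one compact commutator. For the ninth condition we show that the theorem is false, and we determine exactly when a solution exists.

## 1. Results

Let $n\ge2$, $0<a<\infty$ and $1<p<\infty$, $p\ne\frac32,3$. Let $\Omega\subset\mathbb R^n$ be a bounded $C^{2,1}$ domain or a bent half-space
$$\{x_n>\sigma(x')\},\qquad \nabla\sigma\in W^2_\infty,\quad \|\nabla\sigma\|_\infty\le\delta .$$
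Here $\delta=\delta(n,p)>0$ is small, and $\sigma=0$ is allowed. Write $\Gamma=\partial\Omega$, $\nu$ for the outer normal, $P=I-\nu\otimes\nu$, and $(\nabla u)_{ij}=\partial_ju_i$. After rescaling time and pressure, density and viscosity equal $1$. The problem is
$$
\begin{aligned}
&\partial_tu-\Delta u+\nabla\pi=f,\quad \operatorname{div}u=g&&\text{in }(0,a)\times\Omega,\\
&B_\tau u=h_\tau,\quad B_\nu(u,\pi)=h_\nu&&\text{on }(0,a)\times\Gamma,\\
&u(0)=u_0,
\end{aligned}\tag{S}
$$
where $\alpha,\beta\in\{-1,0,1\}$ and
$$
B_\tau u=\begin{cases}Pu,&\alpha=0,\\ P(\nabla u+\alpha\nabla u^{\mathsf T})\nu,&\alpha\ne0,\end{cases}
\qquad
B_\nu(u,\pi)=\begin{cases}u\cdot\nu,&\beta=0,\\ (1+\beta)\,\partial_\nu u\cdot\nu-\pi,&\beta\ne0.\end{cases}
$$
The energy preserving conditions are those with $\alpha\beta\ge0$. We write $h=(h_\tau,h_\nu)$ and use the spaces
$$
\begin{aligned}
\mathbb E=\mathbb E_p&=W^1_p(0,a;L_p(\Omega))\cap L_p(0,a;W^2_p(\Omega)),\\
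\mathbb F_j&=W_p^{j/2-1/(2p)}(0,a;L_p(\Gamma))\cap L_p(0,a;W_p^{j-1/p}(\Gamma)),\qquad j=1,2,\\
\mathbb P&=\{\pi\in L_{p,\rm loc}([0,a]\times\overline\Omega):\nabla\pi\in L_p\}.
\end{aligned}
$$
The trace space of $\mathbb P$, with its quotient seminorm, is $\dot{\mathbb F}=L_p(0,a;\dot W_p^{1-1/p}(\Gamma))$. Put $\mathcal D=C_c^\infty(\overline\Omega)$ if $\beta=0$, and $\mathcal D=C_c^\infty(\Omega)$ otherwise.

Data are *admissible* if the following hold.

**(D1)** $f\in L_p$, $g\in L_p(0,a;W^1_p)$, $u_0\in W_p^{2-2/p}$, and $h_\tau\in\mathbb F_{2-|\alpha|}$ is tangential. Also $h_\nu\in\mathbb F_2$ if $\beta=0$, and $h_\nu\in\dot{\mathbb F}$ otherwise.

**(D2)** $B_\tau u_0=h_\tau(0)$ if $\alpha=0$ and $p>\frac32$, or if $\alpha\neq0$ and $p>3$.

**(D3)** There is $G\in W^1_p(0,a;L_p)$ with $G(0)=u_0$ and, for almost every $t$,
$$\int_\Omega G\cdot\nabla\phi=\int_\Gamma h_\nu\phi-\int_\Omega g\phi\qquad(\phi\in\mathcal D).$$

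**Theorem 1.** *Let $(\alpha,\beta)\ne(-1,-1)$.*

1. *Problem (S) has a solution $(u,\pi)\in\mathbb E\times\mathbb P$ if and only if the data are admissible. The solution is unique, up to adding a function of $t$ to $\pi$ when $\beta=0$. The quantity $\|u\|_{\mathbb E}+\|\nabla\pi\|_p$ is bounded by a constant times the sum of the norms in (D1) and the norm of $G$.*
2. *Let $\beta=1$ and $0\le\gamma\le\frac12-\frac1{2p}$, or let $\beta=-1$ and $\gamma\ge0$. Then $\pi|_\Gamma$ lies in $W^\gamma_p(0,a;L_p(\Gamma))\cap L_p(0,a;W_p^{1-1/p}(\Gamma))$ if and only if $h_\nu$ does, with the corresponding estimate.*
3. *For $f=g=h=0$, the solutions form a semiflow on $Z=\{u_0:(0,0,0,u_0)\text{ is admissible}\}$.*
4. *Let $\alpha\beta\ge0$, $g=h=0$ and $f\in L_1(0,a;L_2)$. If $p>2$, assume that the initial energy is finite, $u_0\in L_2$ (automatic for bounded $\Omega$). Then $u\in C((0,a];L_2)$ and, in the sense of distributions,*
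$$\frac{d}{dt}\,\frac12\int_\Omega|u|^2\le\int_\Omega f\cdot u.$$

**Theorem 2.** *Let $(\alpha,\beta)=(-1,-1)$. For every $\Omega$ and $p$ as above there is a time-independent $f\in L_p(\Omega)$ such that (S), with $g=h=u_0=0$, has no solution in $\mathbb E\times\mathbb P$ for any $a>0$. For $p>n+2$ the same holds for the Navier–Stokes system.*

The main theorem of [1] asserts Theorem 1 for all nine pairs. Theorem 2 shows that our exclusion is necessary. Two smaller corrections to the data space of [1] are needed when $p<2$; Section 8 gives the exact comparison. References to [1] are to the arXiv version.

### Earlier work and what is new

Maximal regularity for the no-slip condition is due to Solonnikov [2], and a shorter proof is in [3]. Grubb and Solonnikov [4] treated Dirichlet, slip and Neumann conditions by pseudodifferential methods. Prüss and Simonett [5, Ch. 7] treat no-slip, slip, outflow and free conditions by functional calculus and localization. Shibata [6] treats the free condition by $\mathcal R$-bounded solution operators. Kajiwara [7] simplified the half-space theory for three conditions. Liang [8] recently treated the no-slip Stokes operator in $C^1$ domains. Of these works, only [1] addresses all nine conditions.

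Eliminating the pressure is an idea of [4]. The form we use for $\beta=0$ also appears in Liu, Liu and Pego [9]. Flattening and the method of continuity are classical. What is new is the following combination.

- **One linear deformation to the heat equation gives existence for all eight conditions.** No Stokes parametrix is built. (In [1] a different homotopy connects $\beta=1$ with $\beta=-1$.)
- **In the half-space the perturbation has rank at most two at each frequency.** Cayley–Hamilton inverts it with scalar multipliers. This replaces the solution formulas, kernel bounds and operator-valued calculus.
- **Only the unconstrained system is localized.** There are no divergence correctors in the charts, and the pressure error is compact. This replaces the fractional time regularity estimates for the pressure.

We quote no result on the Stokes system or on parabolic systems.

## 2. Classical tools

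**(T) Traces** [5, 10]. The maps $u\mapsto u|_\Gamma$ and $u\mapsto\nabla u|_\Gamma$ are bounded from $\mathbb E$ to $\mathbb F_2$ and $\mathbb F_1$. We have $\mathbb E\hookrightarrow C([0,a];W_p^{2-2/p})$, and $u\mapsto u(0)$ has a bounded right inverse. Spatial and temporal traces commute when they exist.

A left subscript $0$ denotes the functions whose extension by zero lies in the same space over $(-\infty,a)$. We use the norm of that extension. Since $p\ne\frac32,3$, this only requires the trace at $t=0$ to vanish when it exists. Reflection at $t=a$ extends such functions to $(0,\infty)$ with bounds independent of $a$. Hence the trace bounds on ${}_0\mathbb E$ are independent of $a$.

**(H) The scalar heat equation** [5, Ch. 6; 10]. Put $H=\partial_t+1-\Delta$. The maps $u\mapsto(Hu,u|_\Gamma)$ and $u\mapsto(Hu,\partial_\nu u)$ are isomorphisms from ${}_0\mathbb E$ onto $L_p\times{}_0\mathbb F_2$ and $L_p\times{}_0\mathbb F_1$. In the half-space, $a=\infty$ is allowed. The inverses for different exponents agree on common data.

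**(E1) The weak Neumann and Dirichlet problems** [11]. Let $\mathcal W_p=\{q\in L_{p,\rm loc}(\overline\Omega):\nabla q\in L_p\}$, with the extra condition $q|_\Gamma=0$ if $\beta\neq0$. For $F\in L_p(\Omega)$ there is exactly one $\Pi F\in\nabla\mathcal W_p$ with
$$\int_\Omega(F-\Pi F)\cdot\nabla\phi=0\qquad(\phi\in\mathcal D).$$
The projection $\Pi$ is bounded and consistent in $p$, and its adjoint is $\Pi$ on $L_{p'}$. We write $\Pi_{\rm Neu}$ (for $\beta=0$) and $\Pi_{\rm Dir}$ when both are needed. In the Neumann case we normalize potentials to have mean zero on a fixed ball.

**(E2) Regularity for the Laplacian** [12, Ch. 2]. Let $j\in\{1,2\}$. Suppose $\psi\in\mathcal W_p$ satisfies $\int\nabla\psi\cdot\nabla\phi=\int_\Gamma\eta\phi-\int g\phi$ for all $\phi\in\mathcal D$, where we take $\eta=0$ if $\beta\ne0$. Then
$$\|\nabla\psi\|_{W^j_p}\le C\big(\|\nabla\psi\|_p+\|g\|_{W_p^{j-1}}+\|\eta\|_{W_p^{j-1/p}(\Gamma)}\big).$$
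For unbounded $\Omega$ one sums the local estimates, removing $\psi$ itself by Poincaré's inequality. In particular, $\Pi$ is bounded on $W^j_p$.

**(M) Marcinkiewicz's theorem** [13, Ch. IV]. Let $m$ be smooth off the coordinate hyperplanes, with $|\zeta^\mu\partial^\mu m(\zeta)|\le1$ for all $\mu\in\{0,1\}^n$. Then $m$ is a Fourier multiplier on $L_p(\mathbb R^n)$ of norm at most $C(n,p)$.

We also use Gauss's formula for divergence-free $w\in W_p^{2-2/p}$, $p>\frac32$. It follows by localizing the test function, then translating and mollifying $w$. For such $w$ it gives
$$\Pi_{\rm Neu}w=0\iff w\cdot\nu|_\Gamma=0.\tag{1}$$

An operator $R$ on ${}_0\mathbb E$ is *of lower order* if, for every $\varepsilon>0$,
$$\|Ru\|\le\varepsilon\|u\|_{\mathbb E}+C_\varepsilon\|u\|_p .$$
By interpolation, first-order spatial differential operators with bounded coefficients are of lower order into $L_p$. So is $u\mapsto bu|_\Gamma\in{}_0\mathbb F_1$ for bounded Lipschitz $b$.

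A compact operator $R:W^2_p\to L_p$, applied at each time, is also of lower order. Otherwise there would be a sequence $u_k$, bounded in $W^2_p$, with $\|u_k\|_p\to0$ and $\|Ru_k\|\ge\varepsilon$. But such a sequence tends weakly to zero in $W^2_p$.

**Lemma 3.** *Let $Y$ be a closed subspace of a finite product of the spaces $L_p$ and ${}_0\mathbb F_j$. Let $L_0,L_1:{}_0\mathbb E\to Y$ be bounded and commute with the delays $u\mapsto u(\cdot-s)$, $s>0$. Put $L_\theta=(1-\theta)L_0+\theta L_1$. If $L_0$ is onto and*
$$\|u\|_{\mathbb E}\le C\big(\|L_\theta u\|+\|u\|_p\big)\qquad(0\le\theta\le1),\tag{2}$$
*then $L_1$ is an isomorphism. In particular, among operators commuting with delays, lower-order perturbations of isomorphisms are isomorphisms.*

*Proof.* Delays are contractions in all these spaces. Apply (2) to $u(\cdot-(a-t))$ and use $u(t)=\int_0^t\partial_tu$. This gives
$$\|u(t)\|_p^p\le C\|L_\theta u\|^p+C\int_0^t\|u(s)\|_p^p\,ds .$$
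By Gronwall's lemma the last term in (2) can be dropped. The method of continuity [14, Thm. 5.2] then carries surjectivity from $\theta=0$ to $\theta=1$. ∎

## 3. The deformation

Extend $\nu$ to a field in $W^2_\infty(\Omega)$, so that $P$ and $\partial_\nu$ are defined in $\Omega$. Put
$$\operatorname{div}_\tau u=\operatorname{div}u-\partial_\nu u\cdot\nu,\qquad \kappa=1+\beta,\qquad k(u)=-\kappa\operatorname{div}_\tau u .$$
For any $u\in W^2_p(\Omega)$, not necessarily divergence-free, define a harmonic pressure $Ku$ by
$$
\begin{aligned}
\nabla Ku&=\Pi(\Delta u-\nabla\operatorname{div}u)&&\text{if }\beta=0,\\
\nabla Ku&=(I-\Pi)\nabla k(u),\quad Ku|_\Gamma=k(u)|_\Gamma&&\text{if }\beta\ne0.
\end{aligned}
$$
The operator $\nabla K:W^2_p\to L_p$ is bounded and does not depend on the extension of $\nu$. In both cases
$$\Pi\nabla Ku=\Pi(\Delta u-\nabla\operatorname{div}u).\tag{3}$$
Indeed, for $\beta\neq0$ both sides vanish, because $\Pi_{\rm Dir}$ annihilates divergence-free fields.

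Let
$$D=\mathbf 1_{\alpha=0}\,P+\mathbf 1_{\beta=0}\,\nu\otimes\nu,\qquad c(u)=\alpha P\nabla u^{\mathsf T}\nu+(\operatorname{div}_\tau u)\nu .$$
On $\Gamma$, the matrix $D$ projects onto the prescribed components of the velocity. Define
$$L_\theta u=\Big(Hu+\theta\nabla Ku,\ \ Du|_\Gamma,\ \ (I-D)\big(\partial_\nu u+\theta c(u)\big)|_\Gamma\Big),$$
$$L_\theta:{}_0\mathbb E\longrightarrow\mathbb Y=L_p\times D\,{}_0\mathbb F_2\times(I-D)\,{}_0\mathbb F_1 .$$
At $\theta=1$, the tangential boundary operator is $B_\tau u$. The normal one is $u\cdot\nu$ if $\beta=0$, and $\operatorname{div}u$ otherwise.

**Proposition 4.** *If $(\alpha,\beta)\ne(-1,-1)$, then $L_1$ is an isomorphism. This remains true with $\partial_t-\Delta$ in place of $H$.*

By Lemma 3 it suffices to prove that $L_0$ is onto and that (2) holds.

To see that $L_0$ is onto, let $(f,\eta_1,\eta_2)\in\mathbb Y$ and solve
$$Hu_1=Hu_2=f+[\Delta,D](u_1-u_2),$$
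$$u_1=\eta_1,\qquad \partial_\nu u_2+(\partial_\nu D)(u_1-u_2)=\eta_2\quad\text{on }\Gamma.$$
This is a lower-order perturbation of $2n$ scalar heat problems, so (H) and Lemma 3 provide a solution. Then $u=u_2+D(u_1-u_2)$ satisfies $L_0u=(f,\eta_1,\eta_2)$.

## 4. The a priori estimate

### 4.1 The half-space

Let $\Omega=\{y=x_n>0\}$ and $\nu=-e_n$, and first take $a=\infty$. The matrix $D$ is constant and diagonal, so $L_0$ is an isomorphism by (H). Write
$$L_\theta=L_0(I+\theta T),\qquad T=L_0^{-1}(L_1-L_0).$$
The operator $T$ is bounded on ${}_0\mathbb E$. We claim that
$$\|u\|_{\mathbb E}\le C\|(I+\theta T)u\|_{\mathbb E}\qquad(0\le\theta\le1).\tag{4}$$
By density we may take $u$ smooth with compact support in $(0,\infty)\times\overline\Omega$. Then every $T^ju$ also lies in ${}_0\mathbb E_2$. We can therefore take the $L_2$ Fourier transform in $(t,x')$ and work at almost every frequency $(\lambda,\xi)\in\mathbb R\times\mathbb R^{n-1}$. Put
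$$r=|\xi|,\qquad\omega=\sqrt{1+i\lambda+r^2}\quad(\operatorname{Re}\omega>0),\qquad z=\frac r\omega,\qquad s=\frac z{1+z}.$$

Split $\hat u=(v,w)$ into tangential and normal components, viewed as functions of $y$. Set
$$x_1=i\xi\cdot v(0),\qquad x_2=r\,w(0),\qquad x_3=i\xi\cdot v'(0)/r,\qquad x_4=w'(0).$$
Since $Ku$ is harmonic, $\widehat{\nabla Ku}=(i\xi,-r)\,q\,e^{-ry}$ for a number $q$. If $\beta\ne0$, then $q$ is the transform of $k(u)|_\Gamma$. If $\beta=0$, the Neumann condition reads $-rq=-r^2w(0)-i\xi\cdot v'(0)$. Thus
$$q=x_2+x_3\quad(\beta=0),\qquad q=-\kappa x_1\quad(\beta\ne0).$$

The function $U=(V,W)=\widehat{Tu}$ is the decaying solution of
$$\omega^2U-U''=(i\xi,-r)\,q\,e^{-ry},$$
$$\begin{cases}V(0)=0,&\alpha=0,\\ V'(0)=\alpha\, i\xi\,x_2/r,&\alpha\ne0,\end{cases}\qquad
\begin{cases}W(0)=0,&\beta=0,\\ W'(0)=x_1,&\beta\ne0.\end{cases}$$
So $U$ depends on $\hat u$ only through two numbers: $(x_2,x_3)$ if $\beta=0$, and $(x_1,x_2)$ otherwise.

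Let $X_1,\dots,X_4$ be formed from $U$ as the $x_j$ were formed from $\hat u$. Integrating the differential equation against $e^{-\omega y}$ gives $U'(0)+\omega U(0)=(i\xi,-r)q/(\omega+r)$. Hence
$$X_3+X_1/z=-sq=X_4+X_2/z .$$
With the boundary conditions, this determines the $2\times2$ matrix $M$ that sends the two numbers of $\hat u$ to those of $U$:

| Case | The map $M$ | $d_\theta=\det(I+\theta M)$ |
|---|---|---|
| $\alpha=0,\ \beta=0$ | $X_2=0,\quad X_3=-s(x_2+x_3)$ | $1-\theta s$ |
| $\alpha\ne0,\ \beta=0$ | $X_2=0,\quad X_3=-\alpha x_2$ | $1$ |
| $\alpha=0,\ \beta\ne0$ | $X_1=0,\quad X_2=z(\kappa s-1)x_1$ | $1$ |
| $\alpha\ne0,\ \beta\ne0$ | $X_1=z(\kappa sx_1+\alpha x_2),\quad X_2=z(\kappa s-1)x_1$ | $1+\theta\kappa zs+\theta^2\alpha z^2(1-\kappa s)$ |

**The determinant has no zeros.** The variable $z$ lies in the compact set
$$\Lambda=\{0\}\cup\{z:\operatorname{Re}z>0,\ \operatorname{Re}z^{-2}\ge1\}.$$
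On $\Lambda$ we have $|z|\le1$, $|s|<1$ and $\operatorname{Re}\frac{1-z}{1+z}\ge0$. This settles the first three rows. In the last row $d_\theta(0)=1$, and for $z\ne0$
$$
\frac{d_\theta}{z^2}=\begin{cases}z^{-2}+\theta+(\theta+\alpha\theta^2)\dfrac{1-z}{1+z},&\beta=1,\\[2mm] z^{-2}+\alpha\theta^2,&\beta=-1.\end{cases}
$$
The real part is at least $1$ unless $\alpha=\beta=-1$. This is the only place where that pair is excluded.

**Inversion.** Let $m_1=\operatorname{tr}M$ and $m_2=\det M$. At each frequency, $T$ factors as $ER$ through $\mathbb C^2$, with $RE=M$. By Cayley–Hamilton,
$$T^3-m_1T^2+m_2T=E(M^2-m_1M+m_2)R=0.$$
Since $d_\theta=1+\theta m_1+\theta^2m_2$, the function $F=(I+\theta T)u$ satisfies
$$\hat u=\hat F-\frac{\theta(1+\theta m_1)}{d_\theta}\,\widehat{TF}+\frac{\theta^2}{d_\theta}\,\widehat{T^2F}.\tag{5}$$

The two coefficients are rational functions of $z$ without poles on $\Lambda$. By compactness, each of their $z$-derivatives is bounded on $\Lambda$, uniformly in $\theta$. The functions
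$$z,\qquad \lambda/\omega^2,\qquad \xi_j^2/\omega^2,\qquad \xi_j^2/r^2$$
are bounded, and $\lambda\partial_\lambda$ and $\xi_l\partial_{\xi_l}$ map each of them to a polynomial in them. So (M) applies to both coefficients. The resulting operators commute with derivatives and are therefore bounded in the $\mathbb E$-norm over $t\in\mathbb R$. As $T$ is bounded, (5) proves (4).

**Finite intervals.** By (4) and the method of continuity, $L_\theta$ is invertible for $a=\infty$. Its inverse commutes with delays, so the solution on $(0,a)$ depends only on the data on $(0,a)$. Extending the data by reflection gives, for every $a$,
$$\|u\|_{\mathbb E}\le C(n,p)\,\|L_\theta u\| .\tag{6}$$

### 4.2 Bent half-spaces

Take $\nu$ independent of $x_n$. Pull all functions back by $(x',y)\mapsto(x',y+\sigma(x'))$, and use the norms of the pull-backs. Mark the half-space operators by $\flat$. The gradient becomes $J\nabla$, where $J=I-(\nabla\sigma,0)\otimes e_n$. Both $J-I$ and $\nu+e_n$ lie in $W^2_\infty$ and have supremum $O(\delta)$.

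The relation defining $\Pi F=J\nabla q$ becomes
$$\nabla q=\Pi^\flat\big(J^{\mathsf T}F+(I-J^{\mathsf T}J)\nabla q\big).\tag{7}$$
Hence $\|\Pi-\Pi^\flat\|\le C\delta$ on $L_p$.

Everything else in $L_\theta$ is a differential operator whose leading coefficients differ from the flat ones by $O(\delta)$. For the boundary terms use (T) together with
$$\|bu\|_{\mathbb E}\le C\|b\|_\infty\|u\|_{\mathbb E}+C_b\|u\|_{L_p(W^1_p)},\qquad b\,\partial_ju=\partial_j(bu)-(\partial_jb)u,$$
valid for $b\in W^2_\infty$. In the norm of $L_p\times{}_0\mathbb F_2\times{}_0\mathbb F_1$ we obtain
$$\|(L_\theta-L_\theta^\flat)u\|\le C(n,p)\,\delta\,\|u\|_{\mathbb E}+C_{\sigma,a}\|u\|_p .$$
For small $\delta(n,p)$, this and (6) give (2).

The same comparison and Lemma 3 deduce (H) for bent half-spaces from the flat case. Solving (7) by a Neumann series does the same for (E1). So these two results need only be quoted for the half-space and for bounded domains.

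### 4.3 Bounded domains

Cover $\overline\Omega$ by finitely many balls $B$ such that $\Omega\cap B=\Omega'\cap B$ for a rotated bent half-space $\Omega'$. Near a boundary point, cut off the graph of $\Gamma$ over the tangent plane. For an interior ball, take any half-space containing its closure.

Let $\chi\in C_c^\infty(B)$ be a member of a subordinate partition of unity. Mark operators on $\Omega'$ by a prime, and choose the two extensions of $\nu$ to agree near $\operatorname{supp}\chi$. It suffices to show that
$$u\longmapsto L_\theta'(\chi u)-\chi L_\theta u$$
is of lower order. Then we apply §4.2 to each $\chi u$, sum, and absorb the $\varepsilon$-terms to get (2).

Commutators of $\chi$ with the differential operators in $L_\theta$, including those inside $\nabla K$, are of lower order. What remains is $\chi\Pi-\Pi'\chi$ applied to a second-order expression in $u$. So it is enough to show that
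$$\chi\Pi-\Pi'\chi=(I-\Pi')\chi\Pi-\Pi'\chi(I-\Pi)$$
is compact from $L_p(\Omega)$ to $L_p(\Omega')$.

If $\Pi F=\nabla q$, then $\chi q\in\mathcal W_p(\Omega')$, so
$$(I-\Pi')\chi\Pi F=-(I-\Pi')(q\nabla\chi).$$
The map $F\mapsto q\nabla\chi$ is compact by Poincaré's inequality and Rellich's theorem on a bounded part of the domain. The same argument, with the domains exchanged, shows that $(I-\Pi)\chi\Pi'$ is compact from $L_{p'}(\Omega')$ to $L_{p'}(\Omega)$. Its adjoint is $\Pi'\chi(I-\Pi)$, which is therefore compact too.

This proves (2), and with it Proposition 4. ∎

## 5. Proof of Theorem 1, parts 1–3

**Necessity.** The data of any pair in $\mathbb E\times\mathbb P$ satisfy (D1) and (D2) by (T). They satisfy (D3) with $G=u$. In particular, subtracting such data preserves admissibility.

**Normalization.** This step is valid for all nine pairs. Let $\nabla\psi=\Pi G$. By (E1) and (E2), $\nabla\psi\in\mathbb E$ and $\Delta\psi=g$, and $\partial_\nu\psi=h_\nu$ if $\beta=0$. Subtract the data of the pair $(\nabla\psi,0)$. If $\beta\ne0$, next subtract a pressure whose trace is minus the remaining $h_\nu$. Finally subtract the $\mathcal W_p$-valued pressure whose gradient is $\Pi$ of the remaining force. All these operations are bounded, and they leave
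$$g=0,\qquad h_\nu=0,\qquad\Pi f=0,\qquad\Pi u_0=0.\tag{8}$$

**Existence.** Consider the reduced problem
$$
\begin{gathered}
\partial_tu-\Delta u+\nabla Ku=f,\qquad B_\tau u=h_\tau,\qquad u(0)=u_0,\\
u\cdot\nu|_\Gamma=0\ \ (\beta=0),\qquad \operatorname{div}u|_\Gamma=0\ \ (\beta\ne0).
\end{gathered}\tag{9}
$$
Subtract an extension of $u_0$ in $\mathbb E$. By (D2), (8) and (1), the remaining boundary data vanish at $t=0$ whenever they have a trace there. So Proposition 4 gives a solution $u\in\mathbb E$, with the required bound.

We show that $\operatorname{div}u=0$. Note that $\operatorname{div}u(t)\in\mathcal W_p$. Applying $\Pi$ to (9) and using (3) gives
$$\partial_t\Pi u=\nabla\operatorname{div}u .$$
Hence $\Pi u=\nabla\varphi$, where $\varphi(t)=\int_0^t\operatorname{div}u$. For $\phi\in\mathcal D$,
$$\int\nabla\varphi\cdot\nabla\phi=\int u\cdot\nabla\phi=-\int\partial_t\varphi\,\phi .$$
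By (E2), $\varphi\in{}_0\mathbb E$, and it solves the heat equation with zero Neumann or Dirichlet data. By (H), applied to $e^{-t}\varphi$, we get $\varphi=0$. Thus $\operatorname{div}u=0$.

For $\beta\ne0$ it follows that $Ku=k(u)=(1+\beta)\partial_\nu u\cdot\nu$ on $\Gamma$. So $(u,Ku)$ solves (S) in all cases.

**Uniqueness.** Let $(u,\pi)$ solve (S) with zero data. Then $\Pi u=0$, so $\Pi\nabla\pi=\Pi\Delta u$. For $\beta=0$ this says $\nabla\pi=\nabla Ku$. For $\beta\ne0$ it says $\Pi\nabla\pi=0$, and the boundary condition gives $\pi-k(u)\in\mathcal W_p$. Hence $\pi=Ku$. In both cases $u$ solves (9) with zero data. So $u=0$ and $\nabla\pi=0$, and $\pi=0$ if $\beta\ne0$. This proves part 1.

Part 2 follows from $\pi|_\Gamma=(1+\beta)\partial_\nu u\cdot\nu-h_\nu$ and $\partial_\nu u\cdot\nu\in\mathbb F_1$.

For part 3, note that $Z$ is the closed subspace of $W_p^{2-2/p}$ given by $\Pi u_0=0$ and (D2). When $g=h=0$, (T) therefore gives $u\in C([0,a];Z)$, depending continuously on the data. Uniqueness gives the semiflow property. ∎

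## 6. The energy inequality and the Navier–Stokes system

### Proof of Theorem 1, part 4

Choose $\varsigma=\pm1$ with $\alpha,\beta\in\{0,\varsigma\}$, and put $e(u)=\nabla u+\varsigma\nabla u^{\mathsf T}$. Let $u\in W^2_q$ and $v\in W^2_{q'}$ be divergence-free. Suppose that $\nabla\pi\in L_q$, that $(u,\pi)$ satisfies the homogeneous boundary conditions, and that $Dv|_\Gamma=0$. Since $\Delta u=\operatorname{div}e(u)$, integration by parts gives
$$\int(\nabla\pi-\Delta u)\cdot v=\frac12\int e(u):e(v).\tag{10}$$
There is no contribution from infinity. Indeed $\Pi v=0$, so $\pi$ may be replaced by $0$ if $\beta=0$, and by $k(u)\in W^1_q$ otherwise.

For solutions in $\mathbb E_2$, (10) with $v=u$ proves the energy inequality. It remains to reduce to that case.

Let $\mathcal Sf$ be the velocity for the force $f$ and otherwise zero data. The a priori estimates for two exponents can be added, so the method of continuity also works in ${}_0\mathbb E_p\cap{}_0\mathbb E_q$. Hence $\mathcal Sf\in\mathbb E_q$ if $f\in L_p\cap L_q$ and $q\ne\frac32,3$. We use only finitely many $q$, determined by $n$ and $p$, and take $\delta$ small enough for all of them.

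Write $u=w+\mathcal Sf$. By uniqueness, $t^jw=\mathcal S(jt^{j-1}w)$ for $j\ge1$. We claim that $t^jw\in\mathbb E_2$ for some $j$.

- If $p\le2$, iterate this identity with the embedding $\mathbb E_q\subset L_{\tilde q}$, valid for $0\le\frac1q-\frac1{\tilde q}<\frac1{n+1}$.
- If $p>2$, take a test field $\phi$. Let $v\in\mathbb E_{p'}\cap\mathbb E_2$ solve the time-reversed problem with force $\phi$ and $v(a)=0$. The right side of (10) is symmetric, so
$$\Big|\iint w\cdot\phi\Big|=\Big|\int u_0\cdot v(0)\Big|\le C\|u_0\|_2\|\phi\|_2 .$$
Thus $w\in L_2$ and $tw\in\mathbb E_2$.

Now put $f_k=f\,\mathbf 1_{\{\|f(t)\|_2\le k\}}$. The function $w+\mathcal Sf_k$ is of class $\mathbb E_2$ away from $t=0$, so it satisfies the energy inequality. That inequality also gives
$$\sup_t\|\mathcal S(f_k-f_l)(t)\|_2\le\|f_k-f_l\|_{L_1(L_2)} .$$
Hence $\mathcal Sf_k\to\mathcal Sf$ in $C([0,a];L_2)$, and we pass to the limit. ∎

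The nonlinear theorem of [1] follows for the same eight conditions.

**Corollary 5.** *Let $(\alpha,\beta)\ne(-1,-1)$, $p>n+2$, $f\in L_p((0,\infty)\times\Omega)$ and $u_0\in Z$. The Navier–Stokes system, that is, (S) with $g=h=0$ and force $f-(\nabla u)u$, has a unique maximal solution on an interval $[0,a^*)$. On each $(0,a)$ with $a<a^*$ it has the regularity of Theorem 1, parts 1 and 2. If $a^*<\infty$, then $\|u(t)\|_{W_p^{2-2/p}}\to\infty$ as $t\to a^*$. For $f=0$ the solutions form a local semiflow on $Z$. If $\beta=0$, $u_0\in L_2$ and $f\in L_p(0,\infty;L_2)$, the energy inequality holds.*

*Proof.* Let $u_*$ be the Stokes solution for $(f,u_0)$. The system is equivalent to
$$u=u_*-\mathcal S\big((\nabla u)u\big).$$
Since $Z\hookrightarrow W^1_p\cap W^1_\infty$, the bilinear term has norm at most $Ca^{1/p}$ on $C([0,a];Z)$. The constant is independent of $a\le1$, as one sees by extending forces by zero. The contraction principle gives local existence, uniqueness and continuous dependence. The existence time depends only on bounds for $\|u_0\|_Z$ and $\|f\|_p$. Continuation gives the maximal solution, the blow-up criterion and the semiflow.

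For the last assertion fix $a<a^*$. The coefficient $b=\nabla u$ is bounded, and $u_*\in L_2$ by the preceding proof. For $q=2$ and $q=p$ we have the Volterra estimate
$$\|\mathcal S(bv)(t)\|_q^q\le C\int_0^t\|v\|_q^q .$$
So the Neumann series for $u=u_*-\mathcal S(bu)$ converges in $L_2\cap L_p$. Thus $u\in L_2$, and part 4 applies with force $f-bu$. Finally $\int(bu)\cdot u=\frac12\int u\cdot\nabla|u|^2=0$, because $\Pi_{\rm Neu}u=0$. ∎

## 7. The ninth boundary condition

Let $\alpha=\beta=-1$. Extend $h_\tau$ to a field in $L_p(0,a;W^1_p(\Omega))$, and put $\Sigma=h_\tau\otimes\nu-\nu\otimes h_\tau$. This matrix is skew, and $\Sigma\nu=h_\tau$ on $\Gamma$.

Suppose $(u,\pi)\in\mathbb E\times\mathbb P$ solves (S) with $g=0$ and $h_\nu=0$. Applying $\Pi_{\rm Dir}$ gives $\nabla\pi=\Pi_{\rm Dir}f$. The skew matrix $\nabla u-\nabla u^{\mathsf T}-\Sigma$ annihilates $\nu$ on $\Gamma$. So its divergence $\Delta u-\operatorname{div}\Sigma$ is orthogonal to all gradients. Applying $\Pi_{\rm Neu}$ to the equation therefore gives
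$$\partial_t\Pi_{\rm Neu}u=(\Pi_{\rm Neu}-\Pi_{\rm Dir})f+\Pi_{\rm Neu}\operatorname{div}\Sigma .\tag{11}$$
This equation has no spatial smoothing.

**Proof of Theorem 2.** There is a gradient $F$ of a harmonic function with $F\in L_p(\Omega)\setminus W^1_p(\Omega)$. Otherwise the closed graph theorem would give $\|\nabla F\|_p\le C\|F\|_p$ for all harmonic gradients in $L_p$. To refute this, fix $x_0\in\Gamma$, let $\Phi$ be the fundamental solution of $\Delta$, and take
$$F_\varepsilon=\nabla\partial_1\Phi\big(\cdot-x_0-\varepsilon\nu(x_0)\big).$$
By homogeneity, $\|F_\varepsilon\|_p\le C\varepsilon^{-n+n/p}$ for small $\varepsilon$. Integrating over the ball of radius $\varepsilon/2$ about $x_0-\varepsilon\nu(x_0)$ gives $\|\nabla F_\varepsilon\|_p\ge c\,\varepsilon^{-n-1+n/p}$. This is a contradiction.

Take $f=F$ and all other data zero. Then $\Pi_{\rm Neu}F=F$ and $\Pi_{\rm Dir}F=0$, so (11) gives $\Pi_{\rm Neu}u(t)=tF$. But $\Pi_{\rm Neu}u(t)\in W^1_p$ for almost every $t$, by (E2). So no solution exists.

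For the Navier–Stokes system with $p>n+2$, the extra force $(\nabla u)u$ lies in $L_p(0,a;W^1_p)$. By (E2) its contribution to $\Pi_{\rm Neu}u(t)$ lies in $W^1_p$, and the same contradiction results. ∎

The gap in [1] is in Appendix A, which asserts the Lopatinskii–Shapiro condition for the heat system with prescribed vorticity and divergence. In our notation its determinant is $1-z^2$, which vanishes at $z=1\in\Lambda$.

The correct statement is as follows.

**Proposition 6.** *Let $\alpha=\beta=-1$, and let the data be admissible and normalized as in (8). Then (S) has a solution in $\mathbb E\times\mathbb P$ if and only if*
$$V(t):=\Pi_{\rm Neu}\Big(u_0+\int_0^t(f+\operatorname{div}\Sigma)\Big)$$
*belongs to $L_p(0,a;W^2_p)$. The solution is unique.*

*Proof.* Any solution has $\pi=0$ and $\Pi_{\rm Neu}u=V$, by (11). So the condition is necessary, by (E2). For zero data we get $u\cdot\nu=0$, and then $u=0$ by Theorem 1 for the pair $(-1,0)$.

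Conversely, assume the condition. Then $V\in\mathbb E$. It is a harmonic gradient, since $u_0$, $f$ and $\operatorname{div}\Sigma$ are divergence-free. Hence $\Delta V=0$ and $B_\tau V=0$. Solve the $(-1,0)$ problem with force $f-\partial_tV$, zero divergence, boundary data $(h_\tau,0)$ and initial value $u_0-V(0)$. Call the velocity $v$. Its pressure gradient is
$$\Pi_{\rm Neu}(f-\partial_tV+\operatorname{div}\Sigma)=0.$$
So $(v+V,0)$ solves (S). ∎

## 8. Comparison with the data space of [1]

Condition (D2) is condition (C2) of [1]. Their condition (C3) implies that the right side of (D3) is $W^1_p$ in time, as a functional of $\nabla\phi\in L_{p'}$. By Hahn–Banach and (E1), this functional is represented by some $\nabla\psi\in W^1_p(0,a;\nabla\mathcal W_p)$. By (E2), $\nabla\psi\in\mathbb E$. Put $w=u_0-\nabla\psi(0)$. Then (D3) holds with $G=\nabla\psi+w$ as soon as $\Pi w=0$.

Their condition (C1) says $\operatorname{div}w=0$, which suffices if $\beta\ne0$. If $\beta=0$ and $p>\frac32$, they also require $u_0\cdot\nu=h_\nu(0)$, and (1) gives $\Pi w=0$. Conversely, the data of any solution satisfy (C1)–(C3), with $u\cdot\nu$ as the auxiliary boundary function in (C3). So the two sets of hypotheses agree, apart from the following points.

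1. For $\beta=0$ and $p<\frac32$, [1] imposes no condition on the normal component of $u_0$. The weak condition contained in (D3) cannot be omitted. For example, let $\Omega$ be bounded, $f=g=h=0$ and $u_0=e_1$. Any solution has $\int u(t)\cdot\nabla x_1=0$ for all $t$, which fails at $t=0$.

2. In [1] it is also required that $g\in W_p^{1/2}(0,a;L_p)$. We need no such hypothesis. For a solution, the mixed derivative theorem [5] gives $g=\operatorname{div}u\in H_p^{1/2}(0,a;L_p)$. This implies their condition when $p\ge2$. For $p<2$ their necessity statement should be read with $H_p^{1/2}$, the space used in their own bent half-space estimates.

## References

1. D. Bothe, M. Köhne, J. Prüss, *On a class of energy preserving boundary conditions for incompressible Newtonian flows*, arXiv:1207.0707.
2. V. A. Solonnikov, *Estimates for solutions of nonstationary Navier–Stokes equations*, J. Soviet Math. 8 (1977).
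3. M. Geissert, M. Hess, M. Hieber, C. Schwarz, K. Stavrakidis, *Maximal $L^p$–$L^q$-estimates for the Stokes equation: a short proof of Solonnikov's theorem*, J. Math. Fluid Mech. 12 (2010).
4. G. Grubb, V. A. Solonnikov, *Boundary value problems for the nonstationary Navier–Stokes equations treated by pseudo-differential methods*, Math. Scand. 69 (1991); G. Grubb, *Nonhomogeneous time-dependent Navier–Stokes problems in $L_p$ Sobolev spaces*, Differential Integral Equations 8 (1995).
5. J. Prüss, G. Simonett, *Moving Interfaces and Quasilinear Parabolic Evolution Equations*, Birkhäuser, 2016.
6. Y. Shibata, *$\mathcal R$ boundedness, maximal regularity and free boundary problems for the Navier–Stokes equations*, arXiv:1905.12900.
7. N. Kajiwara, *Maximal $L_p$-$L_q$ regularity for the Stokes equations with various boundary conditions in the half space*, arXiv:2201.05306.
8. S. Liang, *Maximal regularity for the Stokes operator in bounded $C^1$ domains*, arXiv:2611.04464.
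9. J.-G. Liu, J. Liu, R. L. Pego, *Stability and convergence of efficient Navier–Stokes solvers via a commutator estimate*, Comm. Pure Appl. Math. 60 (2007), 1443–1487.
10. R. Denk, M. Hieber, J. Prüss, *Optimal $L^p$-$L^q$-estimates for parabolic boundary value problems with inhomogeneous data*, Math. Z. 257 (2007); J. Prüss, *Maximal regularity for abstract parabolic problems with inhomogeneous boundary data in $L_p$-spaces*, Math. Bohem. 127 (2002), 311–327.
11. C. G. Simader, H. Sohr, *A new approach to the Helmholtz decomposition and the Neumann problem in $L^q$-spaces for bounded and exterior domains*, in: Mathematical Problems Relating to the Navier–Stokes Equation, World Scientific, 1992; *The Dirichlet Problem for the Laplacian in Bounded and Unbounded Domains*, Longman, 1996.
12. P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.
13. E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.
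14. D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
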